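# Asymptotically exact two-sided bounds for the inf-sup constant under a Gårding inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaumont-Frelet recently gave a guaranteed finite element lower bound for the inf-sup constant γ of a second-order problem satisfying a Gårding inequality. For symmetric forms he proved it efficient, up to a factor of about two in the Helmholtz case. We show that the inertia of one family of sparse Hermitian matrices gives guaranteed lower and upper bounds for γ. No symmetry, regularity or spectral information is required. If γ < 1, both bounds converge to γ, and their error is at most a constant times the *square* of the best-approximation error of the singular functions. The constant is robust in the polynomial degree and as γ → 0. For Chaumont-Frelet's damped Helmholtz example, we reach any fixed relative accuracy once $k^{2p+1}h^{2p}$ is small. We prove that the earlier bound cannot even be positive unless $k^{p+1}h^p$ is bounded.

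## 1. The problem and previous results

We use the setting of [1]. Let $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, be a bounded, weakly Lipschitz polytopal domain. Let $V=H^1_{\Gamma_D}(\Omega)$, $k>0$, and

$$\beta(u,v)=(-k^2du+ik\,c\cdot\nabla u,\,v)+(ik\,bu+A\nabla u,\,\nabla v).$$

The coefficients $A,b,c,d$ are complex and piecewise constant on a polytopal partition. Unmarked norms and inner products are those of $L^2$. The energy norm is

$$\|u\|_V^2=k^2(\mathfrak m u,u)+(\mathfrak A\nabla u,\nabla u),$$

and we assume the Gårding inequality

$$\operatorname{Re}\beta(u,u)\ge\|u\|_V^2-2k^2(\mathfrak p u,u)\qquad(u\in V).\tag{1}$$

The weights $\mathfrak m>0$, $\mathfrak p\ge0$ and $\mathfrak A=\mathfrak A^T>0$ are real and piecewise constant. The quantity to be bounded is

$$\gamma=\inf_{\|u\|_V=1}\ \sup_{\|v\|_V=1}\operatorname{Re}\beta(u,v).$$

**The general problem.** The best result I know in this generality is due to Chaumont-Frelet [1]:

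$$\gamma\ \ge\ \gamma_h^{\rm CF}:=\frac{1-2(k\mathfrak h/\mathfrak v)^2-2\rho_h}{1+2\Theta_h}.\tag{2}$$

Here $\Theta_h$ is the norm of a discrete solution operator, $\rho_h$ is an equilibrated-flux bound on its residual, and $\mathfrak h/\mathfrak v$ is a weighted mesh size. If $\beta(u,v)=\beta(\bar v,\bar u)$, he also proves $\gamma\le2\mathfrak K\iota_h\gamma_h^{\rm CF}$ whenever $\gamma_h^{\rm CF}>0$. In this estimate $\mathfrak K^2=\max\mathfrak p/\mathfrak m$, and $\iota_h\to1+1/(2\Theta)$ under refinement, where $\Theta$ is the continuous counterpart of $\Theta_h$.

**Lower-order perturbations of the Laplacian.** More is known when the operator is the identity plus a compact operator; see the monograph [2].

- Watanabe, Kinoshita and Nakao [3] bound inverse norms using constructive a priori estimates.
- Sekine, Tanaka and Oishi [4] reduce the problem to an eigenvalue problem, which they treat by the methods of Liu and Lehmann–Goerisch.
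- Sekine [5] combines a Schur complement with hypercircle estimates of primal and adjoint errors. This gives a one-sided bound, also on nonconvex domains.

For general complex $A$, the structure "identity plus compact" is absent.

**Related problems.** High-order guaranteed eigenvalue bounds are known for semibounded self-adjoint problems [6, 7]. Liu [8] obtains convergent guaranteed bounds for the inf-sup constant of the divergence on polygons.

## 2. The method and the new results

### Notation

Let $\mathbb L=L^2(\Omega)\times L^2(\Omega)^n$ and

$$\Sigma=\{\sigma\in H(\operatorname{div},\Omega):(\sigma,\nabla w)+(\operatorname{div}\sigma,w)=0\ \ \forall w\in V\}.$$

Define

$$Ju=k\sqrt{\mathfrak m}\,u,\qquad Du=(Ju,\ \mathfrak A^{1/2}\nabla u),\qquad F\sigma=\Big(\frac{\operatorname{div}\sigma}{k\sqrt{\mathfrak m}},\ \mathfrak A^{-1/2}\sigma\Big).$$

The map $D:V\to\mathbb L$ is an isometry. By the definition of the weak divergence,

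$$(DV)^\perp=F\Sigma.\tag{3}$$

We have $\beta(u,v)=(\mathsf MDu,Dv)$, where

$$\mathsf M=\begin{pmatrix}\mathfrak m&0\\0&\mathfrak A\end{pmatrix}^{-1/2}\begin{pmatrix}-d&ic^T\\ ib&A\end{pmatrix}\begin{pmatrix}\mathfrak m&0\\0&\mathfrak A\end{pmatrix}^{-1/2}.$$

Let $\Lambda$ be the maximum over $\Omega$ of the spectral norm of $\mathsf M$, and let $\kappa=2\max\{1,\mathfrak K^2\}$.

Let $\mathcal T_h$ be a matching simplicial mesh that resolves the coefficients, the weights and $\Gamma_D$. Let $\mathcal P_r$ and $\mathcal{RT}_r$ be the broken polynomial and Raviart–Thomas spaces on it, and let $\pi_r$ be the $L^2$ projection onto $\mathcal P_r$. For $p\ge1$ and $0\le q\le p$, set

$$V_h=\mathcal P_p\cap V,\qquad\Sigma_h=\mathcal{RT}_{p+1}\cap\Sigma,\qquad Q_h=\mathcal P_q,\qquad N=\dim Q_h.$$

Let $\Pi$ be the orthogonal projection of $\mathbb L$ onto $Q_h\times\{0\}$, and let $\Pi^\perp=I-\Pi$. Write $h_K$ for the diameter of $K$ and $a_K$ for the least eigenvalue of $\mathfrak A|_K$. Put

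$$\epsilon=\max_K\frac{k^2\,\mathfrak p_K\,h_K^2}{2(q+1)(q+n+1)\,a_K},\qquad\alpha=1-\epsilon.$$

We assume the computable condition $\epsilon<1$.

### The bounds

For $|t|<\alpha$ and $x=(u,v,\sigma)\in V\times V\times\Sigma$, define

$$H_t(u,v)=2\operatorname{Re}\beta(u,v)-t\|u\|_V^2-t\|v\|_V^2,$$

$$R_t(x)=(\mathsf M-t)Du+(\mathsf M^*-t)Dv+F\sigma,$$

$$\boxed{\ S_t(x)=H_t(u,v)+\frac{\|\Pi R_t(x)\|^2}{2(\kappa-\alpha+t)}-\frac{\|\Pi^\perp R_t(x)\|^2}{2(\alpha-t)}.\ }\tag{4}$$

Both denominators are positive. Let $n_h(t)$ be the number of positive eigenvalues of the Hermitian form $S_t$ on $V_h\times V_h\times\Sigma_h$. Its matrix is assembled element by element, and $n_h(t)$ can be read from a block $LDL^*$ factorization. Define

$$\gamma_h^-=\sup\{t\in[0,\alpha):n_h(t)\ge N\},\qquad\gamma_h^+=\inf\{t\in(0,\alpha):n_h(-t)\ge N+1\},$$

with $\sup\emptyset=0$ and $\inf\emptyset=\infty$.

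**Theorem 1 (guaranteed enclosure).** *We have $\gamma_h^-\le\gamma\le\gamma_h^+$. If $n_h(0)\ge N$, the boundary value problem is well posed. The function $n_h$ is nonincreasing, so both bounds can be found by bisection.*

### Accuracy

Define $B:V\to V$ by $(Bu,v)_V=\beta(u,v)$. For $|\tau|<1$ and $X=(u,v)\in V^2$, set

$$\mathcal A_\tau X=(Bu-\tau v,\ B^*v-\tau u),\qquad\delta_h(X)=\operatorname{dist}_{V^2}(X,V_h^2).$$

Pairs carry the product norm, and $J$ acts on them componentwise. By (1),

$$\operatorname{Re}((\mathcal A_\tau+\kappa J^*J)X,X)_V\ge(1-|\tau|)\|X\|_V^2.\tag{5}$$

Thus $T_\tau=(\mathcal A_\tau+\kappa J^*J)^{-1}J^*$ is the solution operator of a *coercive* system with $L^2$ data.

If $\gamma<1$, the space $\mathcal E=\ker\mathcal A_\gamma$ of singular pairs is finite-dimensional and nontrivial (Lemma 4). Define

$$\eta_{\mathcal E}=\max_{X\in\mathcal E,\ \|X\|_V=1}\delta_h(X),\qquad\eta_j=\sup_{\|f\|=1}\delta_h\big(T_\gamma(\kappa JT_\gamma)^{j-1}f\big)\quad(j\ge1).$$

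Let $a_\flat$ and $a_\sharp$ be the extreme eigenvalues of $\mathfrak A$ over $\Omega$. With the shape-regularity constant $C_s$ from (8) below, put

$$C_F^2=1+\frac{C_s}{a_\flat}\Big(a_\sharp+\max_K\frac{k^2\mathfrak m_Kh_K^2}{(p+1)^2}\Big),\qquad C_0(\omega)=4\kappa+\Lambda+1+\frac{2(\Lambda+1)^2(1+C_F)^2}{\omega}.$$

Call a sequence of discretizations *admissible* if $\epsilon\to0$, $C_F$ stays bounded, and $\operatorname{dist}_V(u,V_h)\to0$ for each $u\in V$. Shape-regular meshes with $h\to0$ are admissible. So is a fixed mesh with $p=q\to\infty$.

**Theorem 2 (exactness and quadratic convergence).** *Let $\Omega$ be Lipschitz.*

*(a) Along every admissible sequence, $\gamma_h^-\to\min\{\gamma,1\}$.*

*Now suppose $0\le\gamma<1$, and put $\omega=(1-\gamma)/2$ and $C_0=C_0(\omega)$.*

*(b) Along every admissible sequence, eventually*
$$|\gamma_h^\pm-\gamma|\le4C_0\,\eta_{\mathcal E}^2.$$

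*(c) For any single discretization and any $\ell\ge1$, if $\epsilon\le\omega$ and $\eta_1+\dots+\eta_\ell\le\frac1{3\kappa}\sqrt{\omega/C_0}$, then*
$$|\gamma_h^\pm-\gamma|\le4C_0\kappa^2\,\eta_\ell^2.$$

Part (b) gives the rate $h^{2p}$ for smooth singular functions, even with $q=0$. Part (c) involves only a coercive problem. Neither $1/\gamma$ nor the distance to the next singular value appears in its hypothesis or conclusion.

The next result concerns the two examples of [1, §5]. Here $\Omega=(-1,1)^2$, $\Gamma_D=\partial\Omega$, $A=\mathfrak A=I$, $b=c=0$, $\mathfrak m=\mathfrak p=1$, and $d=1+i\varsigma/k$ with $\varsigma\in\{0,1\}$.

**Theorem 3 (a weaker mesh condition).** *In these examples, fix $p$ and a shape-regular, quasi-uniform family of meshes. There are constants $c_0,C,k_0>0$ such that, for all $k\ge k_0$:*

*(a) if $kh\le c_0$, then $|\gamma_h^\pm-\gamma|\le C(kh)^{2p}$;*

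*(b) if $\gamma_h^{\rm CF}>0$, for any choice of flux reconstruction, then $(kh)^p\le C\gamma$.*

For $\varsigma=1$ we have $\gamma\asymp1/k$. Hence (2) needs at least of order $k^{2+2/p}$ unknowns to be positive. Our enclosure reaches any fixed relative accuracy with $O(k^{2+1/p})$ unknowns.

### What is new, and what is not claimed

Compared with [1], the efficiency factor $2\mathfrak K\iota_h$ becomes $1+o(1)$ for $0<\gamma\le1$, and the symmetry assumption is removed. We also obtain an upper bound, quadratic convergence, and a provably weaker mesh condition. Unlike [3–5], the principal part is general. I do not know of a previous guaranteed enclosure with the γ-uniform error bounds of Theorem 2, even for non-self-adjoint perturbations of the Laplacian.

There are three limitations.

- If $\gamma>1$, the lower bound saturates at the Gårding constant 1. The bound (2) is also always below 1. By Lemma 4(c), this case cannot occur if $A=\mathfrak A$ on some open set, as in Helmholtz problems with absorbing layers.
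- Theorem 2 assumes a Lipschitz domain, solely in order to cite (8).
- The statements are in exact arithmetic, and no numerical experiments are reported.

**Origin of the ideas.** Projecting the compact term of (1) onto $Q_h$, and testing with $u$ plus a discrete correction, come from [1]. The form $H_t$ is the shifted Jordan–Wielandt form of $B$. Correcting a form by squared flux residuals is in the tradition of Prager–Synge and Lehmann–Goerisch. Inertia counts are used for self-adjoint eigenvalue bounds in, for example, [9].

## 3. Preliminaries

The operator $J:V\to L^2$ is compact, has dense range, and satisfies $\|J\|\le1$. Also $\gamma=\inf_{\|u\|_V=1}\|Bu\|_V$.

**Lemma 4.**

*(a) The operators $B+s$ for $s\ge0$, and $\mathcal A_\tau$ for $|\tau|<1$, are Fredholm of index zero.*

*(b) If $\gamma<1$, the infimum defining $\gamma$ is attained, and $\mathcal E\neq\{0\}$.*

*(c) If $A=\mathfrak A$ on a nonempty open set $U\subset\Omega$, then $\gamma\le1$.*

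*Proof.* (a) By (1) and (5), these operators become coercive after adding the compact operator $\kappa J^*J$.

(b) We have
$$\|Bu\|_V^2\ge2\operatorname{Re}(Bu,u)_V-\|u\|_V^2\ge\|u\|_V^2-2\kappa\|Ju\|^2.$$
So $B^*B-\gamma^2$ is coercive up to a compact operator, and hence Fredholm of index zero. It is not invertible, because $\gamma^2=\min\operatorname{spec}(B^*B)$. It therefore has a null vector $u\ne0$. Then $(u,Bu/\gamma)\in\mathcal E$ if $\gamma>0$, and $(u,0)\in\mathcal E$ if $\gamma=0$.

(c) On $H_0^1(U)$, the operator $B-I$ contains only lower-order terms and is compact. Hence $\|Bu_j\|_V\to1$ along a $V$-orthonormal sequence in $H_0^1(U)$. ∎

The next proof uses the Legendre operator of a simplex; compare Braess and Schwab [10].

**Lemma 5.** *For a simplex $K$ and $u\in H^1(K)$,*
$$\|u-\pi_qu\|_K^2\le\frac{h_K^2}{4(q+1)(q+n+1)}\|\nabla u\|_K^2.\tag{6}$$
*Consequently, for all $e\in V$,*
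$$\operatorname{Re}\beta(e,e)\ge\alpha\|De\|^2-\kappa\|\Pi De\|^2.\tag{7}$$

*Proof.* Let $z_i$ be the vertices of $K$ and $\psi_i$ its barycentric coordinates. Set
$$W(y)=\sum_i\psi_i(y)(z_i-y)(z_i-y)^T=\sum_i\psi_i(y)z_iz_i^T-yy^T.$$
On each face, $W$ annihilates the normal vector. Hence $Lu=-\operatorname{div}(W\nabla u)$ satisfies $(Lu,w)_K=(W\nabla u,\nabla w)_K$ for all polynomials $u,w$.

By Euler's identity, $Lu-j(j+n)u\in\mathcal P_{j-1}(K)$ for $u\in\mathcal P_j(K)$. By symmetry, $L=j(j+n)$ on $\mathcal P_j(K)\ominus\mathcal P_{j-1}(K)$. Therefore
$$(q+1)(q+n+1)\|u-\pi_qu\|_K^2\le(W\nabla u,\nabla u)_K$$
for polynomials, and by density for $u\in H^1(K)$.

For a real unit vector $\xi$, the number $\xi^TW\xi$ is the variance of a random variable taking the values $\xi\cdot z_i$. These values lie in an interval of length $h_K$, so $W\le h_K^2/4$. This proves (6).

By orthogonality and (6),
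$$2k^2(\mathfrak pe,e)\le\kappa\|\pi_qJe\|^2+\epsilon\|e\|_V^2.$$
Inserting this in (1) gives (7). ∎

We use the following result of Ern, Gudi, Smears and Vohralík [11]. It is the degree-robust, "unbalanced" variant of their Theorem 3.3. Let $\Omega$ be Lipschitz. For each $\sigma\in\Sigma$ there is $\sigma_h\in\mathcal{RT}_{p+1}\cap\Sigma$ with $\operatorname{div}\sigma_h=\pi_{p+1}\operatorname{div}\sigma$ and

$$\|\sigma-\sigma_h\|^2\le C_s\sum_K\Big(\min_{\xi\in\mathcal{RT}_p(K)}\|\sigma-\xi\|_K^2+\frac{h_K^2}{(p+1)^2}\|(I-\pi_p)\operatorname{div}\sigma\|_K^2\Big),\tag{8}$$

where $C_s$ depends only on $n$ and the shape regularity. The weights are elementwise constant and $\mathcal P_p^n\subset\mathcal{RT}_p$, so (8) implies

$$\operatorname{dist}_{\mathbb L}(F\sigma,F\Sigma_h)\le C_F\|(I-\pi_p)F\sigma\|,\tag{9}$$

with $\pi_p$ acting componentwise.

## 4. Proof of Theorem 1

Fix $|t|<\alpha$ and write $\nu=\alpha-t\in(0,\kappa)$. For $x=(u_0,v_0,\sigma)$ and $E\in\mathbb L$, set $R=R_t(x)$ and

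$$\Phi_t(x,E)=H_t(u_0,v_0)+2\operatorname{Re}(R,E)+2\nu\|E\|^2-2\kappa\|\Pi E\|^2.$$

Completing squares gives

$$\Phi_t(x,E)=S_t(x)+2\nu\Big\|\Pi^\perp\Big(E+\frac R{2\nu}\Big)\Big\|^2-2(\kappa-\nu)\Big\|\Pi\Big(E-\frac R{2(\kappa-\nu)}\Big)\Big\|^2.\tag{10}$$

For $e\in V$ we have $(F\sigma,De)=0$. Expanding and using (7), we obtain

$$\begin{aligned}H_t(u_0+e,v_0+e)&=H_t(u_0,v_0)+2\operatorname{Re}(R,De)+2\operatorname{Re}\beta(e,e)-2t\|e\|_V^2\\&\ge\Phi_t(x,De).\end{aligned}\tag{11}$$

The next proposition is stated on the full space $V\times V\times\Sigma$, because the error analysis needs it there.

**Proposition 6.** *Let $S_t$ be positive definite on a subspace $P\subset V\times V\times\Sigma$.*

*(a) If $t\ge0$ and $\dim P=N$, then $\gamma>t$.*

*(b) If $t<0$ and $\dim P=N+1$, then $\gamma<|t|$.*

*Proof.* Call $(x,e)\in P\times V$ *matched* if
$$\Pi De=\frac{\Pi R_t(x)}{2(\kappa-\nu)}.$$
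We claim that

$$H_t(u_0+e,v_0+e)>0\quad\text{for every matched }(x,e)\ne0.\tag{12}$$

For a matched pair, the last term of (10) vanishes at $E=De$. If $x\ne0$, then $\Phi_t(x,De)\ge S_t(x)>0$. If $x=0$, then $\Pi De=0$ and $\Phi_t(0,De)=2\nu\|e\|_V^2>0$. In both cases (11) gives (12).

(a) Define a linear map $\mathcal L:P\to\operatorname{ran}\Pi$ by
$$\mathcal Lx=\Pi Du_0+\frac{\Pi R_t(x)}{2(\kappa-\nu)}.$$
For $u\in V$, the pair $(x,u-u_0)$ is matched exactly when $\mathcal Lx=\Pi Du$.

Suppose $\mathcal Lx=0$ with $x\ne0$. Taking $u=0$ in (12) gives
$$0<H_t(0,v_0-u_0)=-t\|v_0-u_0\|_V^2\le0,$$
a contradiction. So $\mathcal L$ is injective. Both spaces have dimension $N$, so $\mathcal L$ is onto.

Given $u\ne0$, choose $x$ with $\mathcal Lx=\Pi Du$, and set $v=u+v_0-u_0$. By (12),
$$2\|Bu\|_V\|v\|_V>t\|u\|_V^2+t\|v\|_V^2\ge2t\|u\|_V\|v\|_V.$$
Thus $\|Bu\|_V>t\|u\|_V$ for every $u\ne0$. If $\gamma<1$, Lemma 4(b) gives $\gamma>t$. If $\gamma\ge1$, then $\gamma>t$ holds because $t<1$.

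(b) Put $s=-t>0$. Consider the map $P\times V\to V\times\operatorname{ran}\Pi$ given by
$$(x,e)\mapsto\Big(B(u_0+e)+s(v_0+e),\ \ \Pi De-\frac{\Pi R_t(x)}{2(\kappa-\nu)}\Big).$$
It is a finite-rank perturbation of $(x,e)\mapsto((B+s)e,0)$. Its Fredholm index is therefore $\dim P-N=1$, so its kernel contains a nonzero pair $(x,e)$.

This pair is matched, and $u=u_0+e$ satisfies $v_0+e=-Bu/s$. By (12),
$$0<H_{-s}(u,-Bu/s)=s\|u\|_V^2-s^{-1}\|Bu\|_V^2.$$
Hence $\gamma<s$. ∎

Proposition 6 gives $\gamma_h^-\le\gamma\le\gamma_h^+$. If $n_h(0)\ge N$, it gives $\gamma>0$, and then $B$ is bijective by Lemma 4(a).

For monotonicity, (10) shows that
$$S_t(x)=\max_{E_1\in\operatorname{ran}\Pi}\ \min_{E_2\in\ker\Pi}\Phi_t(x,E_1+E_2).$$
The definition of $\Phi_t$ gives
$$\Phi_t(x,E)=\Phi_0(x,E)-t\big(\|Du_0+E\|^2+\|Dv_0+E\|^2\big).$$
So $S_t(x)$, and hence $n_h(t)$, is nonincreasing in $t$. This proves Theorem 1. ∎

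## 5. Proof of Theorem 2

For $|\tau|<1$, let
$$Z_\tau=\{X\in V^2:\ \mathcal A_\tau X=J^*G\text{ for some }G=(g_1,g_2)\in Q_h^2\}.$$
Since $J^*$ is injective, $G$ is a linear function of $X$. The map $(X,G)\mapsto\mathcal A_\tau X-J^*G$ on $V^2\times Q_h^2$ is Fredholm of index $2N$. Therefore

$$2N\le\dim Z_\tau<\infty.\tag{13}$$

**Proposition 7.** *Let $|\tau|<1$, $\omega=(1-|\tau|)/2$, $C_0=C_0(\omega)$, and $\epsilon\le\omega$. Suppose that*
$$\delta_h(X)\le\eta\|X\|_V+\zeta\|G\|\qquad(X\in Z_\tau),\tag{14}$$
*where $8C_0\eta^2<\omega$ and $8\kappa C_0\zeta^2\le1$.*

*(i) If $0<\tau\le\gamma$, then $\gamma_h^-\ge\tau-4C_0\eta^2$.*

*(ii) If $\tau=-\gamma$, then $\gamma_h^+\le\gamma+4C_0\eta^2$.*

*Proof.* Note that $\alpha\ge|\tau|+\omega$. For $X=(u,v)\in Z_\tau$, put $g_\pm=g_1\pm g_2$. Adding and subtracting the two equations in $\mathcal A_\tau X=J^*G$ gives
$$(B-\tau)u+(B^*-\tau)v=J^*g_+,\qquad(B+\tau)u-(B^*+\tau)v=J^*g_-.$$
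By (3), there are unique $\sigma,\tilde\sigma\in\Sigma$, linear in $X$, such that

$$R_\tau(u,v,\sigma)=(g_+,0),\qquad R_{-\tau}(u,-v,\tilde\sigma)=(g_-,0).\tag{15}$$

**Step 1: a large subspace on which $H_\tau$ is nonnegative.** On $Z_\tau$, consider the Hermitian form
$$\Psi(X)=H_\tau(X)-\frac{\|g_-\|^2}{2\kappa}.$$
Since $H_{-\tau}(u,-v)=-H_\tau(u,v)$, equations (4) and (15) give
$$S_{-\tau}(u,-v,\tilde\sigma)\ge-\Psi(X).$$

In case (i), Proposition 6(b) therefore shows that $\Psi$ has at most $N$ negative eigenvalues. In case (ii), Proposition 6(a) shows that it has at most $N-1$. By (13), there is a subspace $Z\subset Z_\tau$, of dimension $N$ in case (i) and $N+1$ in case (ii), on which

$$H_\tau(X)\ge\frac{\|g_-\|^2}{2\kappa}.\tag{16}$$

**Step 2: approximation.** Let $X\in Z$. Let $X_h=(u_h,v_h)$ be its orthogonal projection onto $V_h^2$, and let $F\sigma_h$ be the orthogonal projection of $F\sigma$ onto $F\Sigma_h$. Then $x_h=(u_h,v_h,\sigma_h)$ depends linearly on $X$. Write
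$$X-X_h=(e_1,e_2),\qquad\delta=\delta_h(X),\qquad Y=(\mathsf M-\tau)De_1+(\mathsf M^*-\tau)De_2.$$
We have $\|Y\|\le\sqrt2(\Lambda+1)\delta$.

By (15),
$$F\sigma+Y=(g_+,0)-(\mathsf M-\tau)Du_h-(\mathsf M^*-\tau)Dv_h,$$
which is piecewise polynomial of degree at most $p$. So (9) gives $\|F(\sigma-\sigma_h)\|\le C_F\|Y\|$. Thus

$$R_\tau(x_h)=(g_+,0)-r,\qquad\|r\|\le\sqrt2(\Lambda+1)(1+C_F)\,\delta,\tag{17}$$

where $r=Y+F(\sigma-\sigma_h)$.

The equations $\mathcal A_\tau X=J^*G$ also give
$$H_\tau(X_h)=H_\tau(X)-2\operatorname{Re}\big[(g_1,Je_2)+(g_2,Je_1)\big]+H_\tau(e_1,e_2).$$
Together with (16), this yields

$$H_\tau(X_h)\ge\frac{\|g_-\|^2}{2\kappa}-2\|G\|\delta-(\Lambda+|\tau|)\delta^2.\tag{18}$$

**Step 3: shifting the parameter.** Take $\Delta$ with $4C_0\eta^2<\Delta\le\omega/2$, and set $t=\tau-\Delta$. Then $|t|<\alpha$, and $\nu=\alpha-t$ satisfies $\omega+\Delta\le\nu<\kappa$. We have
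$$H_t(X_h)=H_\tau(X_h)+\Delta\|X_h\|_V^2,\qquad R_t(x_h)=(g_+,0)-r',$$
where $r'=r-\Delta D(u_h+v_h)$.

Since $\|\Pi R_t(x_h)\|^2\ge\frac12\|g_+\|^2-\|\Pi r'\|^2$ and $0<\nu<\kappa$,

$$\begin{aligned}S_t(x_h)&\ge H_t(X_h)+\frac{\|\Pi R_t(x_h)\|^2}{2\kappa}-\frac{\|\Pi^\perp r'\|^2}{2\nu}\\&\ge H_\tau(X_h)+\Delta\|X_h\|_V^2+\frac{\|g_+\|^2}{4\kappa}-\frac{\|r'\|^2}{2\nu}.\end{aligned}\tag{19}$$

By the Cauchy–Schwarz inequality and $\omega\ge2\Delta$,

$$\begin{aligned}\frac{\|r'\|^2}{2\nu}&\le\frac{(\|r\|+\sqrt2\,\Delta\|X_h\|_V)^2}{\omega+(\omega+2\Delta)}\\&\le\frac{\|r\|^2}\omega+\frac{2\Delta^2\|X_h\|_V^2}{\omega+2\Delta}\le\frac{\|r\|^2}\omega+\frac\Delta2\|X_h\|_V^2.\end{aligned}\tag{20}$$

Now combine (17)–(20), using

- $\|g_+\|^2+\|g_-\|^2=2\|G\|^2$;
- $2\|G\|\delta\le\|G\|^2/(4\kappa)+4\kappa\delta^2$;
- $\|X_h\|_V^2=\|X\|_V^2-\delta^2$ and $|\tau|+\Delta/2\le1$.

The result is
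$$S_t(x_h)\ge\frac{\|G\|^2}{4\kappa}+\frac\Delta2\|X\|_V^2-C_0\delta^2.$$
By (14), $\delta^2\le2\eta^2\|X\|_V^2+2\zeta^2\|G\|^2$. Since $8\kappa C_0\zeta^2\le1$,
$$S_t(x_h)\ge\Big(\frac\Delta2-2C_0\eta^2\Big)\|X\|_V^2>0\qquad(0\ne X\in Z).$$

So $X\mapsto x_h$ is injective on $Z$, and $n_h(\tau-\Delta)\ge\dim Z$. In case (i) this gives $\gamma_h^-\ge\tau-\Delta$, an inequality that is trivial when $\tau-\Delta<0$. In case (ii) it gives $\gamma_h^+\le\gamma+\Delta$. Let $\Delta\downarrow4C_0\eta^2$. ∎

**Proof of Theorem 2.** First let $\gamma<1$. The map $(u,v)\mapsto(u,-v)$ carries $Z_\gamma$ onto $Z_{-\gamma}$ and preserves $\delta_h(X)$, $\|X\|_V$ and $\|G\|$. It therefore suffices to verify (14) for $\tau=\gamma$. When $\gamma=0$, the assertions about $\gamma_h^-$ are trivial.

Every $X\in Z_\tau$ satisfies

$$X=T_\tau(G+\kappa JX).\tag{21}$$

*(c)* Iterate (21), as in the splitting of Chaumont-Frelet and Nicaise [12]:
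$$X=\sum_{j=1}^\ell T_\gamma(\kappa JT_\gamma)^{j-1}G+T_\gamma(\kappa JT_\gamma)^{\ell-1}\kappa JX.$$
So (14) holds with $\zeta=\eta_1+\dots+\eta_\ell$ and $\eta=\kappa\eta_\ell$. The hypothesis gives $8C_0\eta^2\le8\omega/9$ and $8\kappa C_0\zeta^2\le8\omega/(9\kappa)<1$. Proposition 7 now gives (c).

*(b)* The operator $T_\gamma$ is compact, and the orthogonal projections onto $V_h^2$ converge strongly to the identity. Hence $\eta_1\to0$. Also $\eta_{\mathcal E}\to0$, since $\mathcal E$ is finite-dimensional.

Write $X\in Z_\gamma$ as $X_0+X_1$ with $X_0\in\mathcal E$ and $X_1\perp\mathcal E$. Then $\mathcal A_\gamma X_1=J^*G$. Since $\mathcal A_\gamma$ is Fredholm, $\|X_1\|_V\le C_1\|G\|$, with $C_1$ independent of the discretization. Applying (21) to $X_1$ gives
$$\delta_h(X)\le\eta_{\mathcal E}\|X\|_V+(1+\kappa C_1)\,\eta_1\|G\|.$$
So Proposition 7 eventually applies with $\eta=\eta_{\mathcal E}$.

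*(a)* For $\gamma<1$, this follows from (b). For $\gamma\ge1$, fix $\tau\in(0,1)$. By (21) and the compactness of $T_\tau$, inequality (14) holds with $\eta,\zeta\to0$. Proposition 7(i) gives $\liminf\gamma_h^-\ge\tau$. Let $\tau\uparrow1$ and use $\gamma_h^-\le1$. ∎

**Remark (the square cannot be improved in general).** Let $0<t<\gamma_h^-\le\gamma<1$, and let $(u,v_*)\in\mathcal E$ with $\|u\|_V=1$. The proof of Proposition 6(a) gives $v\in u+V_h$ such that
$$0<H_t(u,v)=\frac{\gamma^2-t^2}t-t\,\Big\|v-\frac\gamma tv_*\Big\|_V^2.$$
Since $\|v_*\|_V=1$, it follows that $\|v-v_*\|_V\le2\sqrt{\gamma^2-t^2}/t$. Letting $t\uparrow\gamma_h^-$,
$$\gamma^2-(\gamma_h^-)^2\ge\tfrac14(\gamma_h^-)^2\operatorname{dist}_V(v_*-u,V_h)^2.$$

## 6. Proof of Theorem 3

In this section, constants depend only on $p$ and the mesh family. Let $\phi_j$ be the $L^2$-orthonormal Dirichlet eigenfunctions given by products of sines, with eigenvalues $\lambda_j$. Then
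$$B\phi_j=\beta_j\phi_j,\qquad\beta_j=\frac{\lambda_j-k^2-i\varsigma k}{\lambda_j+k^2},\qquad\gamma=\inf_j|\beta_j|.$$

One of the eigenvalues $(\pi/2)^2(l^2+1)$, $l\ge1$, lies within $Ck$ of $k^2$. So $\gamma\le C/k$, and we choose $k_0\ge1$ large enough that $\gamma\le1/48$. Also

$$|\beta_j|\ge\tfrac12\quad\text{if }\lambda_j\notin[k^2/3,\,3k^2].\tag{22}$$

For $\varsigma=1$ the remaining $|\beta_j|$ are at least $1/(4k)$, so $\gamma\asymp1/k$.

Let $\nabla^s$ denote the full tensor of derivatives of order $s$. Orthogonality of sines and cosines gives

$$\Big\|\nabla^s\sum_jw_j\phi_j\Big\|^2=\sum_j\lambda_j^s|w_j|^2\tag{23}$$

whenever the right side is finite.

**(a)** Let $kh\le1$. Then $\kappa=2$, $\Lambda\le2$ and $\epsilon\le1/6<\omega$, and $C_0$ is bounded.

The operators $J$ and $T_\gamma$ preserve each space $\mathbb C^2\phi_j$. On that space their norms are at most $\mu_j$ and $2\mu_j$ respectively, where $\mu_j=(1+\lambda_j/k^2)^{-1/2}$. The second bound follows from (5).

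Let $X=T_\gamma(\kappa JT_\gamma)^{l-1}f$ with $1\le l\le p$, and let $s=\min\{2l-1,p\}$. By (23),
$$\|\nabla^{s+1}X\|^2\le C\sum_j\lambda_j^s\mu_j^{2(2l-1)}|f_j|^2\le Ck^{2s}\|f\|^2.$$
Lagrange interpolation gives $\eta_l\le C(kh)^{\min\{2l-1,p\}}$. For $kh\le c_0$, Theorem 2(c) applies with $\ell=p$ and proves (a).

**(b)** Here $\mathfrak h/\mathfrak v=h$. If (2) is positive, then $\rho_h<1/2$ and $kh<1$. By the residual estimate [1, Lemma 3.1], for every $g\in Q_h$ there is $z\in V_h$, namely the discrete adjoint solution, such that

$$|(Jw,g)-\beta(w,z)|\le\rho_h\|\nabla w\|\,\|g\|\qquad(w\in V).\tag{24}$$

Let $\phi$ be an eigenfunction with $\|\phi\|_V=1$ and $\|B\phi\|_V=\gamma$. Its eigenvalue is $k^2(1+O(1/k))$, so $\|J\phi\|^2$ and $\|\nabla\phi\|^2$ both equal $\frac12+O(1/k)$.

Take $g=\pi_qJ\phi$. For $k_0$ large, (6) gives
$$\|g\|^2\ge\|J\phi\|^2-\tfrac1{12}\|\nabla\phi\|^2\ge\tfrac14,$$
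and we also have $\|\nabla\phi\|\le3/4$. Taking $w=\phi$ in (24),

$$\gamma\|z\|_V\ge|\beta(\phi,z)|\ge\|g\|\big(\|g\|-\tfrac12\|\nabla\phi\|\big)\ge\tfrac18\|g\|>0.\tag{25}$$

Inequality (24) also gives $\|B^*z\|_V\le\frac32\|g\|$. Write $z=z_1+z_2$, where $z_1$ contains the modes with $\lambda_j\in[k^2/3,3k^2]$. By (22) and (25),
$$\|z_2\|_V\le3\|g\|\le24\gamma\|z\|_V.$$
Since $24\gamma\le1/2$, we conclude that

$$z_1\ne0,\qquad\|z_2\|_V\le48\gamma\|z_1\|_V.\tag{26}$$

It remains to show that a piecewise polynomial cannot be this close to an oscillating function unless $(kh)^p\le C\gamma$. Lower bounds of this kind are studied by Galkowski [13]; we give a direct proof.

The standard interpolation inequality, scaled to a quasi-uniform mesh, reads
$$\|\nabla^pw\|_K\le C\big((\theta h)^{-p}\|w\|_K+\theta h\,\|\nabla^{p+1}w\|_K\big)\qquad(0<\theta\le1).$$
Apply it to $w=\nabla z_2$, which is smooth on each element. There, the derivatives of $z_2$ of order greater than $p$ equal those of $-z_1$. Summing squares over the elements gives
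$$\|\nabla^{p+1}z_1\|\le C\big((\theta h)^{-p}\|z_2\|_V+\theta h\,\|\nabla^{p+2}z_1\|\big).$$

By (23),
$$\|\nabla^{p+2}z_1\|\le\sqrt3\,k\,\|\nabla^{p+1}z_1\|,\qquad k^p\|z_1\|_V\le C\|\nabla^{p+1}z_1\|.$$
Since $kh<1$, a small fixed $\theta$ lets us absorb the term containing $\nabla^{p+2}z_1$. This leaves $(kh)^p\|z_1\|_V\le C\|z_2\|_V$. By (26), $(kh)^p\le C\gamma$. ∎
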